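# A Real Spectral Triple for Every Compact Drinfeld–Jimbo Quantum Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equivariant Dirac operators constructed so far for the quantum groups $\mathcal O_q(G)$ satisfy Connes' first-order condition at best approximately. In this paper we show that, once equivariance is dropped, the condition can hold exactly on a spinor bimodule of finite rank. For every compact simply connected simple Lie group $G$ and every $0<q<1$, we construct a finitely summable real spectral triple on finitely many copies of $L^2(G_q)$ which satisfies rational Poincaré duality. Its right action is twisted by translations generating a dense subgroup of the maximal torus. This density is shown to be necessary. In particular, on the standard bimodule no first-order Dirac operator with the algebraic spinors as a core satisfies Poincaré duality, whether or not it is equivariant. For the full quantum flag manifolds the obstruction disappears.

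## 1. Introduction

A real spectral triple is Connes' noncommutative replacement for a spin manifold [Con]. Its spinors form a finitely generated bimodule, its Dirac operator is of first order with respect to this bimodule structure, and its $K$-homology class implements Poincaré duality. Fitting the Drinfeld–Jimbo quantum groups into this scheme is a long-standing problem. Das, Ó Buachalla and Somberg take it as the starting point of [DOS], observing that it is unsettled even for $\mathcal O_q(SU_2)$. They argue that quantum flag manifolds are better behaved than the groups themselves, and construct a Dolbeault–Dirac spectral triple for quantum projective space. Here we return to the groups.

Let us recall what is known. The Dąbrowski–Sitarz triple on the Podleś sphere satisfies the first-order condition exactly [DS]. For $\mathcal O_q(SU_2)$, Schmüdgen ruled out bounded commutator representations of the standard calculi [Sch]. Chakraborty and Pal constructed an equivariant triple [CP1], and showed that it does not extend to a fundamental class, although $C(SU_q(2))$ does satisfy Poincaré duality [CP3]. The isospectral triple of Dąbrowski, Landi, Sitarz, van Suijlekom and Várilly has the commutant and first-order properties only modulo infinitesimals, and they found an obstruction to using the modular conjugation equivariantly [DLSSV, Remark 6.6]. Neshveyev and Tuset extended the isospectral operator to all $G$ [NT1]. Other approaches twist the axioms [KS, BCDS].

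We keep the commutant and first-order conditions in their original form. They have little force without a finiteness requirement, since the external product of any two spectral triples satisfies both. We therefore work with *finite* triples. Their Hilbert space is a finite sum of copies of $L^2(G_q)$, with the right action on each copy twisted by an element $\tau_j$ of the maximal torus $T$, and the free module of algebraic spinors is a core. Our two main results are the following.

**Theorem 6.1.** *For every $G$ and every $0<q<1$, the algebra $\mathcal O_q(G)$ has a finite, finitely summable, real spectral triple of $KO$-dimension $\dim G$ which satisfies the commutant and first-order conditions exactly, and satisfies rational Poincaré duality.*

**Theorem 6.2.** *If a finite first-order triple over $\mathcal O_q(G)$ satisfies rational Poincaré duality, or merely has non-zero degree, then the elements $\tau_i\tau_j^{-1}$ generate a dense subgroup of $T$.*

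To our knowledge both are new already for $SU_2$. We do not obtain all of Connes' axioms. Regularity, orientability, the classical metric dimension and $G_q$-equivariance are not claimed, and finiteness is meant in the sense above, not as a statement about the smooth domain of $D$.

The construction borrows several ideas. A mass term which is odd in a Fourier variable goes back to Chakraborty and Pal [CP2]. Our index count is the twisted cube of Grossberg and Karshon [GK]. Linearisation by Schur complements is familiar from free probability [And], and doubling to obtain a real structure appears in [Sit].

The paper is organised as follows. In §2 we fix definitions and an explicit model of $L^2(G_q)$. In §3 we establish the obstruction. In §4 we construct a Dolbeault–Dirac type operator which has compact resolvent and satisfies Poincaré duality, but is not of first order. In §5 we replace it by a first-order operator in the same class. In §6 we deduce the main theorems and treat the full quantum flag manifolds.

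## 2. Preliminaries

Throughout, $G$ is a compact simply connected simple Lie group of rank $r$, with $N$ positive roots, and $d=\dim G=2N+r$. We write $P$ for the weight lattice, $\varpi_i$ for the fundamental weights, $\varrho$ for their sum, and $W$ for the Weyl group. Short roots have squared length $2$. We put $\mathcal O=\mathcal O_q(G)$, with $C^*$-completion $A$. The symbol $\lesssim$ denotes inequality up to a constant.

### 2.1. First-Order Triples and Poincaré Duality

**Definition 2.1.** A *first-order triple* over $\mathcal O$ consists of a Hilbert space $\mathcal H$, a $*$-representation $\pi$ and a $*$-anti-representation $\pi^\circ$ of $\mathcal O$, and a self-adjoint operator $D$ with compact resolvent. Both actions are required to preserve $\mathrm{dom}(D)$, to have bounded commutators with $D$, and to satisfy
$$[\pi(b),\pi^\circ(b')]=0,\qquad \big[[D,\pi(b)],\pi^\circ(b')\big]=0,\qquad b,b'\in\mathcal O .$$
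If $d$ is even, we also require a grading $\gamma$ commuting with both actions and anticommuting with $D$.

The triple is a *real spectral triple of $KO$-dimension $d$* if $\pi^\circ(b)=J\pi(b^*)J^{-1}$ for an antiunitary $J$ with $J^2=\epsilon$, $JD=\epsilon'DJ$ and $J\gamma=\epsilon''\gamma J$, the signs being those of a $d$-dimensional spin manifold. It is *finitely summable* if its resolvent lies in a Schatten class.

Even without the first-order condition, such data define a class $[D]\in K^d(A\otimes A^{\mathrm{op}})$, and hence an *intersection form*
$$\langle x,y\rangle_D=\langle x\times y,[D]\rangle,\qquad x\in K_*(A),\ y\in K_*(A^{\mathrm{op}}).$$
*Rational Poincaré duality* means that this form is non-degenerate over $\mathbb Q$. For the standard facts on $K$-theory used below, see [Bla, HR].

### 2.2. The Soibelman Model

We write $c_{\mu',\mu}$ for a matrix coefficient between unit vectors of weights $\mu'$ (on the left) and $\mu$ (on the right). The algebra $\mathcal O_q(SU_2)$ acts on $\ell^2(\mathbb N_0)$ by
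$$u^1_1e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad u^2_1e_n=-q^ne_n .$$
Each simple root thus gives a representation $\pi_i$ of $A$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ and $t\in T$, one puts $\pi_{w,t}=\pi_{i_1}\otimes\dots\otimes\pi_{i_l}\otimes\mathrm{ev}_t$, using the coproduct.

Fix a reduced word $s_{i_1}\cdots s_{i_N}$ for the longest element $w_0$, and set
$$w_a=s_{i_N}\cdots s_{i_{a+1}},\qquad \beta_a=w_a\alpha_{i_a},\qquad \beta(\mathbf n)=\sum_a n_a\beta_a,\qquad \mathcal F=\ell^2(\mathbb N_0^N).$$
The $\beta_a$ are the positive roots. We use the following published results.

**Theorem 2.2.**

1. [NT2, Theorem 3.1] *The maps $b\mapsto(t\mapsto\pi_{w,t}(b))$ give a composition series of $A$ with one subquotient $C(T)\otimes\mathbb K(\ell^2(\mathbb N_0^{\ell(w)}))$ for each $w\in W$. For $w=w_0$ the map is faithful on $A$, and $C(T)\otimes\mathbb K(\mathcal F)$ is an ideal.*
2. [NT2, Lemma 2.3], [RY, Proposition 4.3] *For $\lambda$ dominant, the coefficient $c_{w\lambda,\lambda}$ of $V_\lambda$ acts on the vacuum vector of $\pi_{w,1}$ by a scalar of modulus one. With a suitable phase, $\mathsf a_\lambda=c_{w_0\lambda,\lambda}$ satisfies $\pi_{w_0,t}(\mathsf a_\lambda)e_{\mathbf n}=t^\lambda q^{(\lambda,\beta(\mathbf n))}e_{\mathbf n}$.*
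3. [RY, Theorem 5.2] *The Haar state is a multiple of $b\mapsto\int_T\mathrm{Tr}\,\pi_{w_0,t}(|\mathsf a_\varrho|^2b)\,dt$.*

We regard elements of $A$ as functions $T\to\mathbb B(\mathcal F)$. Then $L^2(G_q)$ is the space of square-integrable functions from $T$ to the Hilbert–Schmidt operators on $\mathcal F$. Its cyclic vector $\xi_h$ is a multiple of $|\mathsf a_\varrho|$, its modular conjugation is $J_hf=f^*$, and $\pi,\pi^\circ$ are left and right multiplication. An orthonormal basis is
$$|\mathbf n,\bar{\mathbf n},k\rangle=t^k\,e_{\mathbf n}e_{\bar{\mathbf n}}^*,\qquad \mathbf n,\bar{\mathbf n}\in\mathbb N_0^N,\quad k=\textstyle\sum_ik_i\varpi_i\in P .$$
Its linear combinations are called *finite vectors*. Functions of the labels are regarded as diagonal operators, and $S_a,\bar S_a$ denote the isometries raising $n_a,\bar n_a$ by one. Define linear forms
$$h_a(\mathbf n,k)=n_a+\Big\langle k+\sum_{a'>a}n_{a'}\beta_{a'},\ \beta_a^\vee\Big\rangle .$$

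**Lemma 2.3.** *Each $c_{\mu',\mu}$ is a finite sum of terms $t^\mu\sigma_1\otimes\dots\otimes\sigma_N$, with $\sigma_ae_n=\sigma_a(n)e_{n+j_a}$, such that*

1. *$\sigma_a(n)=\sigma_a(\infty)+O(q^n)$, and $\sigma_a(\infty)=0$ unless $h_a(\mathbf j,\mu)=0$;*
2. *$w_0^{-1}\mu'=\mu+\beta(\mathbf j)$.*

*The analogous statement holds for every $\pi_{w,t}$.*

*Proof.* Expand the iterated coproduct over weight bases, with intermediate weights $\mu_0=\mu',\mu_1,\dots,\mu_N=\mu$. In a non-zero term we have $\mu_{a-1}-\mu_a\in\mathbb Z\alpha_{i_a}$. The $a$-th factor comes from an element of quantum $SU_2$ with left and right weights $l'=\langle\mu_{a-1},\alpha_{i_a}^\vee\rangle$ and $l=\langle\mu_a,\alpha_{i_a}^\vee\rangle$.

By the formulae for the generators, this factor is a weighted shift by $j_a=-(l+l')/2$ whose weights converge at rate $q^n$. The limit vanishes unless $l=l'$. It follows that $\mu_{a-1}=s_{i_a}(\mu_a+j_a\alpha_{i_a})$, that is,
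$$w_{a-1}\mu_{a-1}=w_a\mu_a+j_a\beta_a .$$
This gives 2, and also $h_a(\mathbf j,\mu)=j_a+l=(l-l')/2$, which gives 1. ∎

In particular, both actions preserve finite vectors and have bounded commutators with Lipschitz functions of the labels. We also need a uniform estimate.

**Lemma 2.4.** *Let $b\in\mathcal O$, $l\in\mathbb N_0$, $\phi:\mathbb N_0\to\mathbb C$, and $f:\mathbb Z\to\mathbb C$ with $|f|\le1$. Write $h=h_a(\mathbf n-\bar{\mathbf n},k)$. Then*
$$\big\|[S_a^l\phi(n_a)f(h),\pi(b)]\big\|+\big\|[\bar S_a^l\phi(\bar n_a)f(h),\pi^\circ(b)]\big\|\lesssim|\phi(0)|+\mathrm{Lip}(\phi),$$
*with a constant depending only on $b$.*

*Proof.* A term from Lemma 2.3, acting on either side, changes $h$ by $h'=h_a(\mathbf j,\mu)$. The first commutator is a weighted shift whose weight, up to bounded factors, is
$$\phi(n+j_a)\sigma_a(n)f(h+h')-\sigma_a(n+l)\phi(n)f(h).$$
If $h'\ne0$, both values of $\sigma_a$ are $O(q^n)$. If $h'=0$, their difference is $O(q^n)$. Since $|\phi(n)|\le|\phi(0)|+n\,\mathrm{Lip}(\phi)$, the bound follows. The second commutator is treated in the same way. ∎

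Let $p\in A$ be the projection onto the vacuum $e_{\mathbf 0}$. It is the norm limit of $|\mathsf a_\varrho|^{2l}$ as $l\to\infty$.

**Lemma 2.5.** *We have $\mathcal O\xi_h=\xi_h\mathcal O$. The vectors in this space have exponentially decaying coordinates, and they are dense in the Fréchet space of rapidly decaying vectors.*

*Proof.* The first two claims follow from Theorem 2.2 and Lemma 2.3. For matrix coefficients $b,b'$, dominated convergence gives $b|\mathsf a_\varrho|^{2l}b'\xi_h\to bpb'\xi_h$ in the Fréchet topology.

These limits span a dense subspace of $L^2(G_q)$, because $p$ generates the ideal $C(T)\otimes\mathbb K(\mathcal F)$. They are homogeneous for the grading by $(\beta(\mathbf n),\beta(\bar{\mathbf n}),k)$, whose components are finite-dimensional. Hence they span all finite vectors. ∎

### 2.3. Finite Triples and Degree

For $\tau\in T$, let $R_\tau$ be the right translation automorphism, $R_\tau(c_{\mu',\mu})=\tau^\mu c_{\mu',\mu}$. Let $L^2(G_q)_\tau$ denote $L^2(G_q)$ with the actions $\pi$ and $\pi^\circ\circ R_\tau$.

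**Definition 2.6.** A first-order triple is *finite* if its bimodule is $\bigoplus_{j=1}^nL^2(G_q)_{\tau_j}$, and the space of *algebraic spinors* $\mathcal E=\bigoplus_j\mathcal O\xi_h$ is a core for $D$. Its *twist group* $\Gamma\subseteq T$ is generated by the elements $\tau_i\tau_j^{-1}$.

By Lemma 2.5, $\mathcal E$ is free of rank $n$ both as a left and as a right module. The *standard* bimodule is the one with all $\tau_j=1$.

Define $\iota:C(T)\to A$ by $\iota(f)=fp$, and recall that $K_*(C(T))=\Lambda^*P$. The *Bott class* and the *degree* are
$$\mathfrak b=\iota_*(\varpi_1\wedge\dots\wedge\varpi_r),\qquad \deg D=\langle\mathfrak b,1\rangle_D .$$
The classical counterpart of $\mathfrak b$ is the top class of the open Bruhat cell $\mathbb C^N\times T$, on which the Dirac operator of $G$ has index $\pm1$.

## 3. An Obstruction to the First-Order Condition

In this section we show that the first-order condition forces certain central unitaries of the von Neumann algebra to have bounded commutators with $D$. Adjoining any one of them to $A$ kills the Bott class rationally.

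**Lemma 3.1.** *For $0\ne\lambda\in P$, the image of $\mathfrak b$ in $K_*(C^*(A,t^\lambda))$ is torsion.*

*Proof.* We first show that $\iota_*$ kills $\bigwedge_{j\ne i}\varpi_j$, for each $i$. Since $\iota(t^\mu)=p\,\mathsf a_\mu$ for dominant $\mu$, the map $\iota_*$ does not depend on the reduced word. So we may assume that $i_N=i$.

The powers of $\prod_{j\ne i}|\mathsf a_{\varpi_j}|$ then converge to the projection $e\in A$ onto $n_1=\dots=n_{N-1}=0$. Moreover, $t^{\varpi_j}e=\mathsf a_{\varpi_j}e\in A$ for $j\neq i$. Put $w=w_0s_i$ and $c=c_{w\varpi_i,\varpi_i}$. Up to phases,
$$c=t^{\varpi_i}\big(\pi_{w,1}(c_{w\varpi_i,\varpi_i})\otimes u^1_1+\pi_{w,1}(c_{w\varpi_i,s_i\varpi_i})\otimes u^2_1\big).$$
By Theorem 2.2(2) and Lemma 2.3(2), $ece$ is a unimodular multiple of $t^{\varpi_i}u^1_1$. The polar part of its adjoint is therefore an element $v\in eAe$ with $v^*v=e$ and $vv^*=e-p$.

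On functions $f$ of the variables $t^{\varpi_j}$, $j\ne i$, the homomorphism $f\mapsto fe$ is the orthogonal sum of $\iota$ and its own conjugate by $v$. Hence $\iota_*$ vanishes on the $K$-theory of this algebra of functions.

Thus $\iota_*(x)=0$ for all $x\in\Lambda^{r-1}P$. The central unitary $t^\lambda$ defines a homomorphism $A\otimes C(S^1)\to C^*(A,t^\lambda)$. It sends the product of $\iota_*(x)$ and the generator of $K_1(C(S^1))$ to the image of $\pm\iota_*(x\wedge\lambda)$. For suitable $x$, this is a non-zero multiple of $\mathfrak b$. ∎

**Proposition 3.2.** *For a finite first-order triple, let $\lambda\in P$ be trivial on $\Gamma$. Then left multiplication by $u=t^{2\lambda}$ preserves $\mathrm{dom}(D)$ and has bounded commutator with $D$.*

*Proof.* We suppress $\pi$ and write $\delta(b)=[D,b]$. By the assumption on $\lambda$, the left and right actions of $u$ differ by a scalar, so $u\in\pi^\circ(A)''$. By the first-order condition, $u$ therefore commutes with every $\delta(b)$.

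Write $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ regular dominant, and put $\mu=\lambda_1+\lambda_2$ and $x=|\mathsf a_\mu|^2$. Then $ux=\mathsf a_{\lambda_1}^2(\mathsf a_{\lambda_2}^*)^2\in\mathcal O$. So on the ideal $\mathcal J=\mathcal Ox\mathcal O$ we can define
$$\Psi(y)=\delta(uy)-u\delta(y).$$
By the Leibniz rule and the first paragraph, $\Psi$ is an $\mathcal O$-bimodule map. Hence $\Psi(x)bx=xb\Psi(x)$ for all $b\in\mathcal O$, and so for all $b\in A$.

Take for $b$ the matrix unit $e_{\mathbf n\mathbf 0}$, multiply on the right by $e_{\mathbf 0\mathbf n}$, and sum over $\mathbf n$. This gives
$$\Psi(x)=xs,\qquad\text{where } s=\sum_{\mathbf n}e_{\mathbf n\mathbf 0}\Psi(x)e_{\mathbf 0\mathbf n}\text{ is bounded.}$$
Since $x\Psi(y)=\Psi(x)y$ and $x$ is injective, we get $\Psi(y)=sy$ for all $y\in\mathcal J$.

It remains to let $y$ tend to $1$. Consider the highest weight column of the unitary corepresentation on $V_\mu$, in a weight basis. Let $c_1,c_2,\dots$ be its entries other than $\mathsf a_\mu$, and put
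$$\Phi(b)=\sum_ic_i^*bc_i,\qquad \phi_l=\Phi^l(1).$$
As $\Phi(1)=1-x$, we have $0\le\phi_l\le1$ and $1-\phi_l\in\mathcal J$. The Leibniz rule gives $\|\delta(\phi_l)\|=O(l)$. By Lemma 2.3(2), each $c_i$ lowers the height of $\beta(\mathbf n)$, so $\phi_l$ kills the basis vectors for which this height is less than $l$. Thus $\phi_l\to0$ strongly, and exponentially fast on each vector of $\mathcal E$.

For $\eta,\eta'\in\mathcal E$ and $y_l=1-\phi_l^2$, we have
$$\langle D\eta,uy_l\eta'\rangle-\langle\eta,uy_lD\eta'\rangle=\langle\eta,sy_l\eta'\rangle-\big\langle\eta,u\big(\delta(\phi_l)\phi_l+\phi_l\delta(\phi_l)\big)\eta'\big\rangle .$$
The last term tends to zero, giving $\langle D\eta,u\eta'\rangle=\langle\eta,(uD+s)\eta'\rangle$. As $\mathcal E$ is a core, the result follows. ∎

**Corollary 3.3.** *If $\Gamma$ is not dense in $T$, then $\langle\mathfrak b,y\rangle_D=0$ for all $y\in K_*(A^{\mathrm{op}})$.*

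*Proof.* Some $\lambda\ne0$ is trivial on $\Gamma$. The unitary $u$ commutes with $\pi^\circ$ and with the grading. So by Proposition 3.2, the class $[D]$ extends to $C^*(A,u)\otimes A^{\mathrm{op}}$. Now apply Lemma 3.1. ∎

## 4. A Dolbeault–Dirac Type Model Operator

In this section we set the first-order condition aside and construct an operator with the right spectral and topological behaviour.

### 4.1. Compact Resolvent

Let $\gamma_1,\dots,\gamma_d$ be anticommuting self-adjoint unitaries on $\mathbb S=\mathbb C^{2^{\lfloor d/2\rfloor}}$, graded as usual when $d$ is even. Put
$$\psi_a=\tfrac12(\gamma_{2a-1}+i\gamma_{2a}),\qquad \nu_a=\psi_a^*\psi_a,\qquad c(k)=\sum_ik_i\gamma_{2N+i},\qquad \mathcal H_0=L^2(G_q)\otimes\mathbb S .$$
We diagonalise the commuting projections $\nu_a$ and treat them as further labels.

Let $X_ae_{\mathbf n}=(n_a+1)e_{\mathbf n+\mathbf e_a}$ and $\partial_af=X_af-fX_a$. Explicitly, $\partial_a=n_aS_a-\bar S_a^*\bar n_a$. On finite vectors define
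$$D_0=c(k)+\sum_a(\psi_a^*\partial_a+\psi_a\partial_a^*).$$
This operator is of first order, but to obtain a compact resolvent we add a mass term. Fix $\kappa=1/64$, and set
$$m_a=n_a-\bar n_a-\nu_a,\qquad H_a=h_a(\mathbf m,k)+\tfrac12,\qquad g_a=\frac{\min(n_a,\bar n_a)^\kappa}{4H_a},$$
$$D_1=c(k)+\sum_aD_{(a)},\qquad D_{(a)}=\psi_a^*(\partial_a+\bar S_a^*g_a)+\text{adjoint}.$$
Finally, let $E=1+|k|+|\mathbf m|+(|\mathbf n|+|\bar{\mathbf n}|)^{\kappa/2}$. Note that $E^{-1}$ lies in a Schatten class.

**Proposition 4.1.** *The operator $D_1$ is essentially self-adjoint on finite vectors, has bounded commutators with both actions, and satisfies $\|E\xi\|\lesssim\|D_1\xi\|+\|\xi\|$.*

*Proof.* The commutators are bounded by Lemma 2.4. The operator changes the labels by bounded amounts and has coefficients of linear growth. Its commutators with rescaled Lipschitz cut-offs are therefore uniformly bounded and tend strongly to zero. This gives essential self-adjointness.

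Each $D_{(a)}$ preserves $\mathbf m$ and $k$. On a joint eigenspace of these, which we call a *sector*, every $H_a$ is constant. Hence $c(k),D_{(1)},\dots,D_{(N)}$ anticommute, and $D_1^2=c(k)^2+\sum_aD_{(a)}^2$.

On a sector, $D_{(a)}$ is the signed adjacency operator of a weighted half-line. Omitting the index $a$, the vertex $(n,\bar n)$ with $\nu=0$ is joined to two vertices with $\nu=1$: to $(n+1,\bar n)$ with weight $n+1$, and to $(n,\bar n-1)$ with weight $\bar n-g\ge\bar n/2$. The missing edge at the end of the half-line has weight zero.

At any vertex, let $x$ and $y$ be the incident weights of these two kinds. Then $x-y=m+g+O(1)$. The diagonal entry of $D_{(a)}^2$, minus the absolute values of the two off-diagonal entries in its row, equals
$$(x-y)^2\pm(x-y)\mp x\,\Delta g ,$$
where $\Delta g$ is a difference of consecutive values of $g$. Since $x|\Delta g|\lesssim1+|m|+|g|$, Gershgorin's inequality gives, for some constant $K_0$,
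$$D_{(a)}^2\ge(m_a+g_a)^2-K_0(1+|m_a|+|g_a|).\tag{1}$$

Put $\Sigma=1+|k|+\sum_a|m_a+g_a|$. Because $H_a$ and $g_a$ have the same sign,
$$|H_a|+|g_a|=|H_a+g_a|\lesssim\Sigma+\sum_{a'>a}|m_{a'}|,\qquad\text{while}\qquad |m_a|\le\Sigma+|g_a| .$$
Downward induction on $a$ shows that $|H_a|,|g_a|,|m_a|\lesssim\Sigma$. So (1) gives $\Sigma^2\lesssim1+D_1^2$. As $\min(n_a,\bar n_a)^\kappa=4|H_ag_a|$, we also have $E\lesssim\Sigma$. ∎

### 4.2. The Horizontal Index

Regard $D^h=\sum_aD_{(a)}$ as an operator on $L^2(G_q)\otimes\Lambda\mathbb C^N$, graded by $(-1)^{\sum\nu_a}$. It has compact resolvent on each eigenspace of $k$. Let $\Pi(k)$ be its index there.

**Lemma 4.2.** *It holds that $\displaystyle\Pi(k)=(-1)^N\prod_{\beta>0}\frac{\langle k,\beta^\vee\rangle}{\langle\varrho,\beta^\vee\rangle}$.*

*Proof.* On a sector, the index is the product of the indices of the $N$ half-lines. Each half-line has a one-dimensional formal kernel, supported on the vertices with the same parity as its endpoint.

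For $m\ge0$ the kernel is even, with consecutive ratios $(j+m+1)/(j+1-g)$. For $m<0$ it is odd, with ratios $(j-m-g)/(j+1)$. Here $g\sim j^\kappa/4H$ as $j\to\infty$. So the index is $1$ if $m\ge0>H$, it is $-1$ if $m<0<H$, and it is $0$ otherwise.

Summing these geometric progressions over $m_N,\dots,m_1$, we obtain
$$\sum_{\mathbf m}\mathrm{ind}(\mathbf m,k)\,e^{k+\beta(\mathbf m)}=\Delta_{\beta_1}\cdots\Delta_{\beta_N}(e^k),\qquad \Delta_\beta=(1-e^\beta)^{-1}(1-s_\beta).$$
Now $\Delta_{\beta_a}=-w_{a-1}\,e^\varrho\,\mathsf d_{i_a}e^{-\varrho}\,w_a^{-1}$, where $\mathsf d_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)$ is the Demazure operator. The sum therefore equals
$$(-1)^Nw_0\,e^\varrho\,\mathsf d_{i_1}\cdots\mathsf d_{i_N}(e^{k-\varrho}).$$
By [Dem], this product of Demazure operators sends $e^{k-\varrho}$ to its Weyl character. Weyl's dimension formula completes the proof. ∎

### 4.3. Poincaré Duality

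We can write $D_0=\sum_j\gamma_j\delta_j$, where the $\delta_j$ are the $k_i$ and the commutators with the real and imaginary parts of the $X_a$. Each $\delta_j$ anticommutes with $J_h$. So, exactly as for a flat $d$-torus, the tensor product $J_0$ of $J_h$ with charge conjugation satisfies the sign relations of $KO$-dimension $d$ with respect to $D_0$. Put $D_1'=\epsilon'J_0D_1J_0^{-1}$.

**Proposition 4.3.** *The operator $\widehat D=D_1\oplus D_1'$ has degree $\pm2$ and satisfies rational Poincaré duality.*

*Proof.* Both $D_1$ and $D_1'$ have bounded commutator with $p$, and both compress to $pD_0p$. This is the external product of the Dirac operator $c(k)$ of $T$ with an operator of index one, whose kernel is given by $\bar{\mathbf n}=0$, $\nu=0$. Thus $D_1$ and $D_1'$ have the same degree $\pm1$.

The operator $D_1'$ is again the sum of $c(k)$ and a horizontal part. Conjugation by $J_0$ sends $k$ to $-k$ and $\nu_a$ to $1-\nu_a$. So the horizontal index of $D_1'$ is $(-1)^N\Pi(-k)=\Pi(k)$, and that of $\widehat D$ is $2\Pi$.

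Let $T$ act on $A$ and $A^{\mathrm{op}}$ by right translation, and let $T_j$ be the product of the first $j$ simple coroot circles. Delete from $\widehat D$ the terms $k_i\gamma_{2N+i}$ with $i\le j$, together with these Clifford generators. The resulting operator $\widehat D_j$ has compact resolvent on each weight space of $T_j$. It therefore defines a cycle over $(A\otimes A^{\mathrm{op}})\rtimes T_j$, and by the Green–Julg theorem a map
$$\mathrm{ind}_j:K_*^{T_j}(A\otimes A^{\mathrm{op}})\to\mathbb Z .$$
We prove by downward induction that the form $\langle x,y\rangle_j=\mathrm{ind}_j(x\times y)$, on $K_*^{T_j}(A)\times K_*^{T_j}(A^{\mathrm{op}})$, is non-degenerate. All groups are tensored with $\mathbb Q$. The case $j=0$ is the claim.

Let $j=r$. By Theorem 2.2(1), both spaces have dimension at most $|W|$. On multiples of the unit by characters $\lambda$ and $\mu$, the form equals $2\Pi(\lambda+\mu)$ up to a fixed sign. The rank of this matrix is the dimension of the span of the translates of $\Pi$, or equivalently of its partial derivatives. By Steinberg's theorem [St], this span is the space of $W$-harmonic polynomials, of dimension $|W|$. So $\langle\cdot,\cdot\rangle_r$ is non-degenerate.

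For the inductive step, let $\zeta$ be the character identifying $T_{j+1}/T_j$ with $S^1$. For any $T$-algebra, the unit disc in $\zeta$ and its boundary give the Gysin sequence
$$\cdots\to K^{T_{j+1}}_*\xrightarrow{\,1-\zeta\,}K_*^{T_{j+1}}\xrightarrow{\,\mathrm{res}\,}K_*^{T_j}\xrightarrow{\ \partial\ }K_{*+1}^{T_{j+1}}\xrightarrow{\,1-\zeta\,}\cdots .$$
In particular, all our spaces are finite-dimensional. The map $\partial$ is the Kasparov product with the equivariant Dirac class of $S^1$. Hence $\mathrm{ind}_{j+1}\circ\partial$ is computed by the external product of $\widehat D_{j+1}$ with the Dirac operator of $S^1$, on the vectors invariant under the $(j+1)$-th circle. There the latter operator is $\pm k_{j+1}$, so $\mathrm{ind}_{j+1}\circ\partial=\pm\,\mathrm{ind}_j$. Consequently, for homogeneous classes,
$$\langle x,\mathrm{res}\,y\rangle_j=\pm\langle\partial x,y\rangle_{j+1},\qquad \langle\mathrm{res}\,x,y\rangle_j=\pm\langle x,\partial y\rangle_{j+1}.$$

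Suppose that $\langle x,\cdot\rangle_j=0$. The first identity gives $\partial x=0$, so $x=\mathrm{res}\,x'$. The second shows that $x'$ annihilates $\mathrm{im}\,\partial=\ker(1-\zeta)$. Multiplication by $1-\zeta$ is self-adjoint for the non-degenerate form $\langle\cdot,\cdot\rangle_{j+1}$, so $x'\in\mathrm{im}(1-\zeta)$, and $x=0$. The argument in the other variable is the same. ∎

## 5. Linearisation

In this section we reproduce the mass term, up to a small error, as the Schur complement of an auxiliary first-order operator. Inverting that operator gives a geometric series in a single torus translation. When the translation is irrational, the terms of the series can be combined to approximate $1/H_a$.

### 5.1. The Auxiliary Operators

Let $\theta=\pi(\sqrt5-1)$. For $s\in\mathbb N_0$, put
$$\ell_s=2^{s+1},\qquad M_s=\lceil2^{3\kappa s}\rceil,\qquad I_s=[5M_s\ell_s,\,10M_s\ell_s).$$
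The intervals $I_s$ are disjoint.

**Lemma 5.1.** *There exist $c_{s,1},\dots,c_{s,M_s}\in\mathbb C$, with $\sum_j|c_{s,j}|\le\pi$, such that*
$$\Big|\sum_jc_{s,j}e^{ij\theta l}-\frac1{l+1/2}\Big|\lesssim\frac{|l|}{M_s},\qquad l\in\mathbb Z .$$

*Proof.* We have $(l+\frac12)^{-1}=\frac1{2i}\int_0^{2\pi}e^{i\varphi/2}e^{i\varphi l}\,d\varphi$. Since $\theta/2\pi$ is badly approximable, every point of the circle lies within $O(1/M_s)$ of some $j\theta$ with $1\le j\le M_s$. In the factor $e^{i\varphi l}$, replace $\varphi$ by the nearest such point. ∎

Choose Lipschitz functions $\chi$ and $\omega$ with values in $[0,1]$ as follows. The function $\chi$ is supported in $[\frac12,2]$, and $\sum_{s\ge0}\chi(x/2^s)^2=1$ for $x\ge1$. The function $\omega$ is supported in $[5,9]$ and equals $1$ on $[6,8]$. Write $\chi_s(x)=\chi(x/2^s)$ and $\omega_s(x)=\omega(x/M_s\ell_s)$.

Fix $a$, and abbreviate $n_a,\bar n_a,\bar S_a$ to $n,\bar n,\bar S$. Define
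$$U=e^{i\theta h_a(\mathbf n,k)},\qquad \bar U=e^{-i\theta h_a(\bar{\mathbf n},0)},\qquad Y=\sum_s\bar S^{\ell_s}\omega_s(\bar n)\,\bar U,$$
$$V_{s,j}=Y^j\,\bar S^{6M_s\ell_s}\chi_s(\bar n)\,\bar U^{-j},\qquad 0\le j\le M_s .$$
Then $V_{s,j}$ is a constant phase times $\bar S^{(6M_s+j)\ell_s}\chi_s(\bar n)$. These operators have mutually orthogonal ranges, and $V_{s,j}^*V_{s,j}=\chi_s(\bar n)^2$.

Let $c'(k)$ be Clifford multiplication on a second, ungraded, spinor space $\mathbb S'=\mathbb C^{2^{\lfloor r/2\rfloor}}$. Let $\mathsf v:\mathcal H_0\to\mathcal H_0\otimes\mathbb S'$ be given by tensoring with a fixed unit vector, and put
$$z=1+|\mathbf n|^{7\kappa}+|\bar{\mathbf n}|^{7\kappa}+ic'(k).$$
Let $\mathcal K_a$ be the sum of two copies of $\mathcal H_0\otimes\mathbb S'$, with the right action on the first copy replaced by $U\pi^\circ(\cdot)U^*$. This is the twist by $\beta_a^\vee(e^{i\theta})\in T$. On finite vectors, define $L_a:\mathcal K_a\to\mathcal K_a$, $B_a:\mathcal H_0\to\mathcal K_a$ and $C_a:\mathcal K_a\to\mathcal H_0$ by
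$$L_a=\begin{pmatrix}\sqrt n+z&-\sqrt n\,U\\-\sqrt{\bar n}\,Y&\sqrt{\bar n}+z\end{pmatrix},\qquad B_a=\binom01\sqrt{\bar n}\,\sum_sM_s^{-1}V_{s,0}\,\mathsf v,$$
$$C_a=\tfrac14\,\psi_a^*\bar S^*\bar n^\kappa\sum_sM_s\sum_{j=1}^{M_s}c_{s,j}\,e^{-ij\theta h_a(\nu,0)}\,V_{s,j}^*\,\mathsf v^*\begin{pmatrix}0&1\end{pmatrix}.$$
These operators and their formal adjoints preserve finite vectors.

**Lemma 5.2.** *Each of $D_0,L_a,B_a,C_a$ has bounded commutators with both actions, and its commutators with the left action intertwine the right actions.*

*Proof.* It suffices to write each operator as a sum of terms of three kinds:

1. terms which intertwine the right actions and have bounded commutators with the left action;
2. terms with the same properties, with left and right exchanged;
3. constant matrices times $k_i$, between summands with the same twist.

For $D_0$, $z$, $\sqrt n$ and $\sqrt{\bar n}$, this follows from Lemmas 2.3 and 2.4. The entry $\sqrt n\,U$ is of the first kind, by the choice of twist and Lemma 2.4.

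The operators $\sqrt{\bar n}\,Y$, $B_a$ and $C_a$ commute with the left action. The commutator of the first with the right actions is $[\sqrt{\bar n}\,YU,\pi^\circ(b)]U^*$, and $\bar UU=e^{i\theta h_a(\mathbf n-\bar{\mathbf n},k)}$. So Lemma 2.4 applies to the summands of $\sqrt{\bar n}\,YU$, $B_a$ and $C_a^*$. The terms with index $s$ contribute $O(2^{-s/2})$, $O(2^{-s/2})$ and $O(M_s2^{(\kappa-1)s})$ respectively. These bounds are summable. ∎

### 5.2. The Schur Complement

**Lemma 5.3.** *The operator $L_a$ is a direct sum of invertible finite-dimensional blocks, and $L_a^{-1}$ lies in a Schatten class. Moreover, $L_a^{-1}B_a$ and $C_aL_a^{-1}$ are bounded.*

*Proof.* A block is obtained by fixing all labels except $\bar n$ and the spinor labels, and letting $\bar n$ range over one $I_s$, or take a single value outside all of them. With the contractions $\rho=\sqrt n(\sqrt n+z)^{-1}$ and $\bar\rho=\sqrt{\bar n}(\sqrt{\bar n}+z)^{-1}$, we have
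$$L_a=\begin{pmatrix}\sqrt n+z&0\\0&\sqrt{\bar n}+z\end{pmatrix}(1-K),\qquad K=\begin{pmatrix}0&\rho U\\\bar\rho Y&0\end{pmatrix}.$$
On an $I_s$-block the contraction $K$ is nilpotent of order $O(M_s)$, so $\|(1-K)^{-1}\|\lesssim M_s$. On the other blocks $K^2=0$.

On each block $|z|$ varies by a bounded factor, and on an $I_s$-block $|z|\ge2^{7\kappa s}$. Hence $\|L_a^{-1}\|\lesssim|z|^{-4/7}$ on every block, which gives the Schatten property.

The $s$-th summand of $L_a^{-1}B_a$ has norm $\lesssim M_sM_s^{-1}=1$. That of $C_aL_a^{-1}$ has norm $\lesssim2^{\kappa s}M_s^22^{-7\kappa s}\lesssim1$. The $I_s$ are disjoint, and at each point at most two of the $\chi_s$ are non-zero, so both sums are bounded. ∎

**Proposition 5.4.** *We have $C_aL_a^{-1}B_a=\psi_a^*\bar S_a^*F_a$, for a diagonal operator $F_a$ satisfying $|F_a-g_a|\lesssim E^{1/2}$.*

*Proof.* The second component of $L_a^{-1}B_a$ is
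$$\sum_sM_s^{-1}\sum_{j\ge0}(\bar\rho Y\rho U)^j\bar\rho\,V_{s,0}\,\mathsf v .$$
The terms with $j=0$ or $j>M_s$ are killed by $C_a$. On a basis vector, each remaining term $(\bar\rho Y\rho U)^j\bar\rho V_{s,0}$ equals $V_{s,j}(\bar UU)^j\rho_{s,j}$. Here $\rho_{s,j}$ is a product of $2j+1$ values of $\rho$ and $\bar\rho$, taken with $\bar n$ moved into $I_s$. This gives the stated form, with
$$F_a=\tfrac14\bar n^\kappa\sum_s\chi_s(\bar n)^2\sum_jc_{s,j}\,e^{ij\theta(H_a-1/2)}\;\mathsf v^*\rho_{s,j}\mathsf v .$$

Let $x$ be the value of $\bar n$ on the basis vector. Since $|F_a|,|g_a|\le x^\kappa$, we may assume that $x$ is large and that $E\le x^{2\kappa}$. Then
$$|k|,\,|\mathbf m|\le x^{2\kappa},\qquad |\mathbf n|+|\bar{\mathbf n}|\le x^4,\qquad n\ge x/2 .$$
Suppose $\chi_s(x)\ne0$. Then $M_s\asymp x^{3\kappa}$, and throughout the corresponding $I_s$-block we have $\bar n\ge x$ and $|z|\lesssim x^{28\kappa}$. Therefore
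$$\|\rho_{s,j}-1\|\lesssim x^{3\kappa}\,x^{28\kappa-1/2}=x^{-\kappa}.$$
The error in Lemma 5.1 is also $O(x^{-\kappa})$, since $|H_a|\lesssim x^{2\kappa}$. Hence $F_a=x^\kappa/4H_a+O(1)=g_a+O(1)$. ∎

### 5.3. A Finite First-Order Triple

Let $\mathcal K=\bigoplus_a\mathcal K_a$ and $L=\bigoplus_aL_a$. Let $B$ be the column of the $B_a$, and $C$ the row of the $C_a$. On the finite vectors of $\mathcal H=\mathcal H_0\oplus\mathcal K\oplus\mathcal K$, define
$$D=\begin{pmatrix}D_0&C&-B^*\\C^*&0&L^*\\-B&L&0\end{pmatrix}.$$
When $d$ is even, $D$ is odd for the grading $\gamma\oplus\gamma\oplus(-\gamma)$.

**Theorem 5.5.** *The closure of $D$ defines a finite, finitely summable, first-order triple, and $[D]=[D_1]$ in $K^d(A\otimes A^{\mathrm{op}})$.*

*Proof.* Put $Z=CL^{-1}B+(CL^{-1}B)^*$ and $D_2=D_0+Z$. By Propositions 4.1 and 5.4, the difference $D_2-D_1$ is $D_1$-bounded with relative bound zero. By the Kato–Rellich theorem, $D_2$ is self-adjoint on $\mathrm{dom}(D_1)$, with the finite vectors as a core. Since $\mathrm{dom}(D_1)\subseteq\mathrm{dom}(E)$, its resolvent lies in a Schatten class.

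By Lemma 5.3, the operator $\Lambda=\left(\begin{smallmatrix}0&L^*\\L&0\end{smallmatrix}\right)$ is also essentially self-adjoint on finite vectors, with resolvent in a Schatten class. For $0\le t\le1$, the operator
$$Q_t=\begin{pmatrix}1&0&0\\-tL^{-1}B&1&0\\t(CL^{-1})^*&0&1\end{pmatrix}$$
is bounded and invertible, and is a bijection on finite vectors. Multiplying out gives
$$Q_t^*(D_2\oplus\Lambda)Q_t=\begin{pmatrix}D_0+(1-t^2)Z&tC&-tB^*\\tC^*&0&L^*\\-tB&L&0\end{pmatrix}.\tag{2}$$
So each operator (2) is essentially self-adjoint on finite vectors, and its resolvent lies in a Schatten class and is norm continuous in $t$. At $t=1$ we obtain $D$, which defines a first-order triple by Lemma 5.2.

The norms of the columns of $D$ grow polynomially in the labels. Hence the graph norm is continuous on rapidly decaying vectors, and Lemma 2.5 shows that $\mathcal E$ is a core.

For $b$ acting on either side, we have
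$$[CL^{-1}B,b]=[C,b]L^{-1}B+CL^{-1}[B,b]-CL^{-1}[L,b]L^{-1}B,$$
which is bounded by Lemmas 5.2 and 5.3. Thus (2), and the straight line from $D_2$ to $D_1$, are paths along which both the resolvents and the commutators are norm continuous. It follows that $[D]=[D_1]+[\Lambda]$.

Finally, the self-adjoint unitary $\gamma_1\oplus(-\gamma_1)$ commutes with both actions, anticommutes with $\Lambda$, and is odd when $d$ is even. Rotating the phase of $\Lambda$ into this unitary gives a homotopy to a degenerate cycle. So $[\Lambda]=0$. ∎

## 6. Real Spectral Triples

We can now prove the two theorems of the introduction, and compare the group with its flag manifold.

**Theorem 6.1.** *The algebra $\mathcal O_q(G)$ has a finite, finitely summable, real spectral triple of $KO$-dimension $\dim G$ which satisfies the commutant and first-order conditions exactly, and satisfies rational Poincaré duality. Its degree is $\pm2$.*

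*Proof.* Take the triple of Theorem 5.5. Equip the conjugate space $\overline{\mathcal H}$ with the operator $\epsilon'\overline D$, the grading $\epsilon''\overline\gamma$ when $d$ is even, and the actions
$$b\cdot\bar\xi=\overline{\pi^\circ(b^*)\xi},\qquad \bar\xi\cdot b=\overline{\pi(b^*)\xi}.$$
The first-order condition is symmetric in the two actions, so this is again a first-order triple. It is finite, because $\bar f\mapsto R_\tau^{-1}(f^*)$ identifies the conjugate of $L^2(G_q)_\tau$ with $L^2(G_q)_{\tau^{-1}}$ and preserves algebraic spinors.

On $\mathcal H\oplus\overline{\mathcal H}$, the antiunitary $J(\xi,\bar\eta)=(\epsilon\eta,\bar\xi)$ exchanges the two actions and has the signs $\epsilon,\epsilon',\epsilon''$. Conjugating the homotopies of Theorem 5.5, and identifying $\overline{\mathcal H}_0$ with $\mathcal H_0$ by $J_0$, we see that the class of the sum is $[D_1]+[D_1']$. Proposition 4.3 completes the proof. ∎

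For $G=SU_2$, the resulting spinor bimodule has rank $20$.

**Theorem 6.2.** *If a finite first-order triple over $\mathcal O_q(G)$ satisfies rational Poincaré duality, or has non-zero degree, then its twist group is dense in $T$. In particular, no such triple exists on a standard bimodule $L^2(G_q)\otimes\mathbb C^n$.*

*Proof.* By Proposition 4.3, the class $\mathfrak b$ is not torsion. So both statements follow from Corollary 3.3. ∎

By contrast, no twist is needed for the full quantum flag manifold $\mathcal O_q(G/T)=\mathcal O^T$. This gives a precise instance of the principle, put forward in [DOS], that quantum homogeneous spaces are closer to classical geometry than quantum groups are.

**Corollary 6.3.** *The algebra $\mathcal O_q(G/T)$ has a finitely summable real spectral triple of $KO$-dimension $2N$, on a standard bimodule $L^2(G_q/T)\otimes\mathbb C^n$, which satisfies the first-order condition exactly, and satisfies rational Poincaré duality.*

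*Proof.* All our operators preserve the subspace $k=0$, which is $L^2(G_q/T)$. Repeat the construction there, with $\mathbb S=\Lambda\mathbb C^N$ and with $2N$ in place of $d$. Every $R_\tau$ is the identity on $\mathcal O_q(G/T)$, so the bimodule is standard.

Unitarity of the corepresentations shows that the action of $T$ on $A$ is saturated. Hence $K_*(A^T)\cong K_*^T(A)$, and likewise for $A^{\mathrm{op}}$. Under these isomorphisms the intersection form becomes the non-degenerate form $\langle\cdot,\cdot\rangle_r$ of Proposition 4.3. ∎

**Remark 6.4.** Two questions remain open. The first is whether the triple of Theorem 6.1 can be chosen regular. The second is whether Theorem 6.2 holds without the assumption that $\mathcal E$ is a core, which was used in the last step of Proposition 3.2.
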